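\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\emp}{\varnothing}
\newcommand{\LK}{L\'evy-Khintchine}

\begin{document}

\title{A short proof of the spectral limit theorem for\\ \LK\ random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung's theorem says that the empirical spectral distributions of a \LK\ random matrix ensemble converge almost surely to a nonrandom symmetric law, whose support is bounded exactly when the L\'evy measure vanishes. We prove it from the Schur complement formula and one contraction estimate. The estimate needs only the integrability that every L\'evy measure has, so Wigner, sparse and heavy-tailed matrices are treated together. The proof uses no moment method, no approximating ensembles and no infinite graphs.

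We also examine the description of the limit by the Poisson weighted infinite skeleton tree. We prove it when the Gaussian part or the L\'evy measure vanishes, show that it fails in every other case, and give a corrected version.
\end{abstract}

\tableofcontents

\section{Introduction}

Three families of Hermitian random matrices with independent entries have well studied limiting spectral distributions (LSDs). The oldest consists of Wigner matrices \cite{Wig}, whose row sums are asymptotically Gaussian. The second consists of sparse matrices, with compound Poisson row sums; see \cite{KSV,BL}. The third consists of the heavy-tailed matrices of \cite{CB,BAG,BCC}, with stable row sums. Jung \cite{Jung} proved that an LSD exists for every infinitely divisible limit of the row sums. His argument combines the moment method, a replacement procedure for the small entries, local weak convergence and truncation.

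Two other approaches to such ensembles are known. One can truncate the entries, compute moments by counting walks on trees \cite{Ryan,Zak,BSSS}, check that the moments determine a measure, and remove the truncation in a second limit. Unboundedness of the support then needs a separate argument, since it is not preserved by weak limits. Alternatively, one can derive a fixed point equation from the resolvent, as in \cite{Girko,KSV,BAG}. The work closest to ours is that of Benaych-Georges, Guionnet and Male \cite{BGM}, who do this for all three families. They characterize the limit by a nonlinear integral equation, assuming that the L\'evy exponent has a suitable integral representation. They verify that assumption for their examples using Bessel functions and fractional powers.

We follow the resolvent approach, but keep the equation as an identity between random variables. Uniqueness of its solution then takes one paragraph and no extra hypothesis. Convergence, tightness, symmetry and the statement about the support are all read off from this one equation.

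Let $\cc_n$, $n\ge2$, be $n\times n$ random Hermitian matrices on a common probability space, with zero diagonal. For each $n$, the entries above the diagonal are independent and their moduli have a common law. Let $\sigma\ge0$ and let $\Pi$ be a symmetric L\'evy measure on $\R\setminus\{0\}$. The defining condition in \cite{Jung} is that, with independent fair signs,
\begin{equation}\label{LK}
\sum_{k=2}^n\pm|\cc_n(1,k)|\ \Rightarrow\ ID(\sigma^2,0,\Pi),
\end{equation}
the infinitely divisible law with Gaussian variance $\sigma^2$, no drift and L\'evy measure $\Pi$. Let $\Lambda$ be the image of $\Pi$ under $x\mapsto x^2$, so that $\int(1\wedge x)\Lambda(dx)<\infty$. Let $(\xi_k)$ be the points of a Poisson process of intensity $\Lambda$, and put $S=\sum_k\xi_k<\infty$. We use \eqref{LK} in the equivalent form
\begin{equation}\label{LK2}
\sum_{k=2}^n|\cc_n(1,k)|^2\ \Rightarrow\ \sigma^2+S .
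\end{equation}
We call $(\cc_n)$ a {\bf \LK\ ensemble} with characteristics $(\sigma^2,0,\Pi)$ if, in addition,
\begin{equation}\label{centre}
\frac1n\sum_{j,k}\Big|\E\big[\cc_n(j,k)1_{\{|\cc_n(j,k)|\le1\}}\big]\Big|^2\ \to\ 0 .
\end{equation}

Condition \eqref{centre} is automatic in the setting announced in \cite{Jung}, namely i.i.d.\ entries, real or complex, whose row sums converge in law. It is also automatic if the entries are symmetrically distributed, or if $\sigma=0$. These facts are checked in the appendix. The condition is not written in \cite{Jung}, where \eqref{LK} is taken to imply convergence of the row sums, but it cannot simply be dropped. Indeed, the matrices with all off-diagonal entries equal to $n^{-1/2}$ satisfy \eqref{LK} with characteristics $(1,0,0)$ and have LSD $\delta_0$. Alternating them with Wigner matrices gives a sequence that satisfies \eqref{LK} and has no LSD.

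\subsection{Main results}

Write $\mu_{\cc_n}$ for the empirical distribution of the eigenvalues of $\cc_n$. The Stieltjes transform of a measure $\mu$ is $s_\mu(z)=\int(x-z)^{-1}\mu(dx)$, for $z$ in the open upper half-plane $\C_+$. The first paragraph of the following theorem is Theorem 1.1 of \cite{Jung}. (We use the numbering of the arXiv version.)

\begin{thm}[Existence of the LSD]\label{main}
Let $(\cc_n)$ be a \LK\ ensemble with characteristics $(\sigma^2,0,\Pi)$. Almost surely, $\mu_{\cc_n}$ converges weakly to a nonrandom symmetric probability measure $\mu_{\sigma,\Pi}$ that depends only on $\sigma$ and $\Pi$. Its support is bounded if and only if $\Pi=0$.

For $z=i\eta$ with $\eta$ large, $s_{\mu_{\sigma,\Pi}}(z)=\E R$, where the law of $R$ is the unique solution with bounded values in $\C_+$ of
\begin{equation}\label{RDE}
R\ \ed\ -\Big(z+\sigma^2\,\E R+\sum_k\xi_kR_k\Big)^{-1}.
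\end{equation}
Here the $R_k$ are independent copies of $R$, independent of $(\xi_k)$.
\end{thm}

Every pair $(\sigma,\Pi)$ occurs: take i.i.d.\ entries with law $ID(\sigma^2/n,0,\Pi/n)$. The Gaussian part acts on the limit in a simple way.

\begin{cor}[The Gaussian part is free]\label{free}
The measure $\mu_{\sigma,\Pi}$ is the free additive convolution of $\mu_{0,\Pi}$ with the semicircle law of variance $\sigma^2$.
\end{cor}

Theorem 1.3 of \cite{Jung} identifies the LSD with a spectral measure on a random tree. To discuss it, fix $N\ge1$ and let $\TT_N$ be the following weighted tree with root $\emp$. Each vertex has $N$ children attached by edges of conductance $\sigma/\sqrt N$, called \emph{cords}. It has further children attached by edges of conductance $\sqrt{\xi_k}$, with an independent copy of $(\xi_k)$ used at each vertex. Let $A_N$ be the weighted adjacency operator of $\TT_N$, defined on the finitely supported vectors of $\ell^2(\TT_N)$.

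Signs of conductances on a tree can be removed by a diagonal unitary conjugation. Up to such signs, $\TT_1$ is Jung's Poisson weighted infinite skeleton tree (PWIST), and for $\sigma=0$ it is the Poisson weighted infinite tree of Aldous \cite{Ald}.

\begin{thm}[The LSD and the skeleton tree]\label{tree}
Almost surely $A_N$ is essentially self-adjoint. Let $\mu^{(N)}$ be the expected spectral measure of its closure at $e_\emp$. Then:
\begin{enumerate}
\item[(a)] $\mu^{(N)}\to\mu_{\sigma,\Pi}$ weakly as $N\to\infty$;
\item[(b)] if $\sigma=0$ or $\Pi=0$, then $\mu^{(N)}=\mu_{\sigma,\Pi}$ for every $N$;
\item[(c)] if $\sigma>0$ and $\Pi\ne0$, then $\mu^{(N)}\ne\mu_{\sigma,\Pi}$ for every $N$.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem 1.3 of \cite{Jung} asserts that $\mu^{(1)}=\mu_{\sigma,\Pi}$ in all cases. Part (b) proves this where it is true, and part (c) disproves it elsewhere. The small entries of a row lead to many different vertices, whose resolvents average to the term $\sigma^2\E R$ in \eqref{RDE}. A single cord produces $\sigma^2$ times a random copy of $R$ instead. The two are conflated when distinct roots are merged in the proof of \cite[Prop.~3.1]{Jung}.
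\item Several of our tools are borrowed. The removal of off-diagonal terms (Lemma \ref{off}) is a standard step, used for heavy tails in \cite{BAG,BGM}. The concentration of diagonal resolvent entries (Lemma \ref{conc}) is from Bordenave and Guionnet \cite{BG}. The formula \eqref{campbell} corresponds to the function $\rho_z$ of \cite{BGM}. Comparing Green functions on trees hyperbolically is an idea of Froese, Hasler and Spitzer \cite{FHS}; see also \cite{KLW,AB}. Lemma \ref{sa} adapts an idea of \cite[Prop.~A.2]{BCC}. Uniqueness for distributional equations of this kind is known in the stable case \cite{BCC}, and for a Laplacian analogue under tail assumptions \cite{CO}. We have not found Lemma \ref{unique}, our argument for the support, or Theorem \ref{tree}(c) in the literature.
\end{enumerate}

Section \ref{sec:contr} shows that \eqref{RDE} has at most one solution. Section \ref{sec:schur} shows that every limit law of a diagonal resolvent entry is a solution. Theorem \ref{main} follows in Section \ref{sec:main}. Trees appear only afterwards, in Section \ref{sec:tree}. The appendix states the textbook facts that we use.

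\section{A contraction for the recursive equation}\label{sec:contr}

Throughout, $z=i\eta$ with $\eta>0$, and $K$ is the compact set $\{u:\im u\ge0,\ |u|\le1/\eta\}$. Given a probability measure $\nu$ on $K$, take i.i.d.\ variables $R_k$ with law $\nu$, independent of $(\xi_k)$, and set
\[
W_\nu=\sigma^2\int u\,\nu(du)+\sum_k\xi_kR_k,\qquad T\nu=\text{the law of }-\frac1{z+W_\nu}.
\]
Then $T\nu$ is carried by $K\cap\C_+$, and \eqref{RDE} says that $T\nu=\nu$.

The variable $\sigma^2+S$ has characteristic function $e^{\Psi}$, where $\Psi(t)=i\sigma^2t+\int(e^{itx}-1)\Lambda(dx)$. The pairs $(\xi_k,R_k)$ form a Poisson process of intensity $\Lambda\otimes\nu$. Hence, for every real-linear map $\ell:\C\to\R$,
\begin{equation}\label{campbell}
\E e^{i\ell(W_\nu)}=\exp\int\Psi(\ell(u))\,\nu(du).
\end{equation}

Define
\[
\kappa=\kappa(\eta)=\frac{2\sigma^2}{\eta^2}+\int\Big(1\wedge\frac{2x}{\eta^2}\Big)\Lambda(dx).
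\]
By dominated convergence, $\kappa(\eta)$ decreases to $0$ as $\eta\to\infty$. Fix $\eta_0$ with $\kappa(\eta_0)<1$.

\begin{lem}[Uniqueness]\label{unique}
If $\kappa(\eta)<1$, then $T$ has at most one fixed point.
\end{lem}

\begin{proof}
For $u,v\in\C_+$ let
\[
d(u,v)=1\wedge\frac{|u-v|}{\sqrt{\im u\,\im v}} .
\]
We need two properties. First, $d(-1/u,-1/v)=d(u,v)$, because $\im(-1/u)=\im u/|u|^2$. Second, $|u-v|\le 2d(u,v)/\eta$ on $K\cap\C_+$, as one sees by treating the cases $d=1$ and $d<1$ separately.

Let $(R,R')$ be a coupling of two fixed points. Take i.i.d.\ copies $(R_k,R_k')$ of it and, with the same points $\xi_k$, form
\[
U=z+\sigma^2\E R+\sum_k\xi_kR_k,\qquad U'=z+\sigma^2\E R'+\sum_k\xi_kR_k'.
\]
All summands have nonnegative imaginary part. So $\sqrt{\im U\im U'}$ is at least $\eta$, and it is also at least $\xi_k\sqrt{\im R_k\im R_k'}$ for each $k$. Using one lower bound or the other,
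\[
1\wedge\frac{\xi_k|R_k-R_k'|}{\sqrt{\im U\im U'}}\le\Big(1\wedge\frac{2\xi_k}{\eta^2}\Big)d(R_k,R_k').
\]
Therefore
\[
d(U,U')\le\frac{2\sigma^2}{\eta^2}\,\E d(R,R')+\sum_k\Big(1\wedge\frac{2\xi_k}{\eta^2}\Big)d(R_k,R_k'),
\]
and taking expectations gives $\E d(-1/U,-1/U')\le\kappa\,\E d(R,R')$. The pair $(-1/U,-1/U')$ is again a coupling of the two fixed points. After $m$ repetitions we have a coupling with $\E|R-R'|\le2\kappa^m/\eta$, so the two laws are equal.
\end{proof}

\section{From the Schur complement to the recursive equation}\label{sec:schur}

Let $G=(\cc_n-z)^{-1}$. Let $G^{(j)}$ be the resolvent at $z$ of the matrix obtained from $\cc_n$ by setting row and column $j$ to zero. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of $\cc_n$, and let $x$ be column $J$ of $\cc_n$. Given $J$, the vector $x$ is independent of $G^{(J)}$. The Schur complement formula reads
\begin{equation}\label{schur}
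G_{JJ}=-\frac1{z+x^*G^{(J)}x}.
\end{equation}
Let $\nu_n$ be the law of $G_{JJ}$, a probability measure on $K$.

\begin{lem}[Concentration of the diagonal]\label{conc}
For each continuous $f:K\to\C$, almost surely,
\[
\frac1n\sum_kf(G_{kk})-\int f\,d\nu_n\to0,\qquad
\max_j\bigg|\frac1{n-1}\sum_{k\ne j}f(G^{(j)}_{kk})-\int f\,d\nu_n\bigg|\to0 .
\]
\end{lem}

\begin{proof}
By uniform approximation and linearity, we may assume that $f$ is real and $1$-Lipschitz. Suppose two Hermitian matrices differ only in one row and the matching column. Their resolvents $G,G'$ differ by a matrix of rank at most $2$ and norm at most $2/\eta$. The trace norm bounds the sum of the moduli of the diagonal entries, so
\begin{equation}\label{rank}
\sum_k|G_{kk}-G'_{kk}|\le4/\eta .
\end{equation}
Thus $\frac1n\sum_kf(G_{kk})$ changes by at most $4/(n\eta)$ when one of the independent vectors $(\cc_n(j,k))_{k<j}$ is changed. By McDiarmid's inequality, it deviates from its mean $\int f\,d\nu_n$ by $t$ or more with probability at most $2e^{-n\eta^2t^2/8}$. The Borel-Cantelli lemma gives the first claim. The second then follows from \eqref{rank} with $G'=G^{(j)}$.
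\end{proof}

\begin{lem}[Off-diagonal terms]\label{off}
Let $B$ be $G^{(J)}$ with its diagonal set to zero. Then $x^*Bx\to0$ in probability.
\end{lem}

\begin{proof}
Put $X=|\cc_n(1,2)|$. By \eqref{LK2}, $(\E e^{-X^2})^{n-1}$ has a positive limit, so $\E(1\wedge X^2)=O(1/n)$. For $\tau\ge1$ let $y_k=x_k1_{\{|x_k|\le\tau\}}$. By \eqref{LK2} again, $\P(y\ne x)\le\P(\|x\|>\tau)$ is small uniformly in $n$ when $\tau$ is large. It therefore suffices to show that $y^*By\to0$ for fixed $\tau$.

Write $y=m+w$ with $m=\E[y\mid J]$. For a constant $c=c(\tau)$, both $|y_k|^2$ and $|w_k|^2$ have conditional mean at most $c/n$. Moving the cut-off from $1$ to $\tau$ changes the mean of an entry by at most $\tau\P(X>1)=O(1/n)$. So \eqref{centre} gives $\E\|m\|^2\to0$. Since $\|B\|\le2/\eta$,
\[
\E|y^*By-w^*Bw|\le\frac2\eta\,\E\big[\|m\|(\|y\|+\|w\|)\big]\to0 .
\]
Given $J$ and $B$, the $w_k$ are independent and centred. Only terms with matching pairs of indices survive in the second moment of $w^*Bw$, so
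\[
\E|w^*Bw|^2\le\frac{2c^2}{n^2}\,\E\sum_{k\ne l}|B_{kl}|^2\le\frac{2c^2}{n\eta^2}.\qedhere
\]
\end{proof}

\begin{prop}[Limit points are fixed points]\label{limit}
If $\nu_n\to\nu$ weakly along a subsequence, then $T\nu=\nu$.
\end{prop}

\begin{proof}
Let $\varphi_n$ be the characteristic function of $|\cc_n(1,2)|^2$. By \eqref{LK2}, $\varphi_n^{n-1}e^{-\Psi}\to1$ uniformly on bounded intervals. On such an interval around $0$, take continuous logarithms that vanish at $0$. This gives $\Psi_n:=(n-1)\log\varphi_n\to\Psi$ uniformly there.

Let $D=\sum_{k\ne J}|x_k|^2G^{(J)}_{kk}$, and let $\ell:\C\to\R$ be real-linear. Given $J$ and $G^{(J)}$, the variables $|x_k|^2$, $k\ne J$, are i.i.d. Along the subsequence, Lemma \ref{conc} with $f=\Psi\circ\ell$ gives, almost surely,
\[
\E\big[e^{i\ell(D)}\mid J,G^{(J)}\big]=\exp\bigg(\frac1{n-1}\sum_{k\ne J}\Psi_n\big(\ell(G^{(J)}_{kk})\big)\bigg)\to\exp\int\Psi(\ell(u))\,\nu(du).
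\]
By bounded convergence and \eqref{campbell}, $D\Rightarrow W_\nu$. By Lemma \ref{off}, $x^*G^{(J)}x\Rightarrow W_\nu$ as well. These variables lie in the closed upper half-plane, where $u\mapsto-1/(z+u)$ is continuous. So \eqref{schur} gives $\nu=T\nu$.
\end{proof}

\section{Proofs of the main results}

\subsection{Existence, symmetry and support}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Convergence.} Let $\eta\ge\eta_0$. Since $K$ is compact, Proposition \ref{limit} and Lemma \ref{unique} show that $T$ has exactly one fixed point $\nu^\eta$ and that $\nu_n\to\nu^\eta$. Let $R$ have law $\nu^\eta$, and put $s(\eta)=\E R$ and $W=W_{\nu^\eta}$. Lemma \ref{conc} with $f(u)=u$ gives
\[
s_{\mu_{\cc_n}}(i\eta)=\frac1n\sum_kG_{kk}\to s(\eta)\quad\text{almost surely}.
\]
This holds for all rational $\eta\ge\eta_0$ simultaneously. We have $|W|\le(\sigma^2+S)/\eta$ and $|z/(z+W)|\le1$, so
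\[
-i\eta\,s(\eta)=\E\frac{z}{z+W}\to1\quad\text{as }\eta\to\infty .
\]
By Lemma \ref{stieltjes}, $\mu_{\cc_n}$ converges weakly, almost surely, to a probability measure $\mu$ with $s_\mu(i\eta)=s(\eta)$. The function $s$ depends only on $\sigma$ and $\Pi$, and hence so does $\mu$.

\emph{Symmetry.} The reflection $u\mapsto-\bar u$ commutes with $T$, so it preserves $\nu^\eta$. Thus $s(\eta)$ is purely imaginary. This means that $\mu$ and its mirror image have the same Stieltjes transform on $i[\eta_0,\infty)$, so they are equal.

\emph{Support.} If $\Pi=0$, then \eqref{RDE} becomes $s=-1/(z+\sigma^2s)$. So $\mu$ is the semicircle law on $[-2\sigma,2\sigma]$, or $\delta_0$ if $\sigma=0$.

Conversely, suppose that $\mu$ is carried by a bounded interval $I=(-r,r)$. Fix $\eta\ge\eta_0$ and put $c=\eta/(r^2+\eta^2)$. If $\mu_J$ is the spectral measure of $\cc_n$ at $e_J$, then
\[
\im G_{JJ}=\int\frac{\eta}{t^2+\eta^2}\,\mu_J(dt)\ge c\,\mu_J(I),\qquad\E\mu_J(I)=\E\mu_{\cc_n}(I)\to1 .
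\]
Hence $\im R\ge c$ almost surely. Applying this bound to both sides of \eqref{RDE} gives
\[
c\le\frac1{|z+W|}\le\frac1{\sum_k\xi_k\im R_k}\le\frac1{cS}\quad\text{almost surely}.
\]
So $S$ is a bounded random variable. If $\Lambda\ne0$, then $S$ dominates a positive multiple of a nondegenerate Poisson variable, which is unbounded. Therefore $\Pi=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
For $\eta\ge\eta_0$, write $z+\sigma^2s(\eta)=i\omega$, where $\omega\ge\eta$. Then $\nu^\eta$ solves \eqref{RDE} with $(\sigma,z)$ replaced by $(0,i\omega)$. Lemma \ref{unique} applies to that equation too, so
\[
s_{\mu_{\sigma,\Pi}}(z)=s_{\mu_{0,\Pi}}\big(z+\sigma^2s_{\mu_{\sigma,\Pi}}(z)\big).
\]
By analyticity this holds on all of $\C_+$. It is Pastur's equation \cite{Pas}, which characterizes the free convolution of $\mu_{0,\Pi}$ with the semicircle law of variance $\sigma^2$ \cite{Biane}.
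\end{proof}

\subsection{The skeleton tree}\label{sec:tree}

\begin{lem}[Self-adjointness and recursion]\label{sa}
Almost surely $A_N$ is essentially self-adjoint. For $z\in\C_+$, the root Green function $Q=\langle e_\emp,(\bar A_N-z)^{-1}e_\emp\rangle$ satisfies
\begin{equation}\label{treeRDE}
Q\ \ed\ -\Big(z+\frac{\sigma^2}N\sum_{j=1}^NQ_j'+\sum_k\xi_kQ_k\Big)^{-1},
\end{equation}
where the $Q'_j$ and $Q_k$ are independent copies of $Q$, independent of $(\xi_k)$.
\end{lem}

\begin{proof}
At each vertex write $\xi_k=q(\Gamma_k)$. Here $\Gamma_1<\Gamma_2<\cdots$ is a unit rate Poisson process and $q(t)=\inf\{x>0:\Lambda((x,\infty))\le t\}$; zero conductances are harmless. The function $q$ is nonincreasing, and it is integrable on $[a,\infty)$ for each $a>0$ because $\int(1\wedge x)\Lambda(dx)<\infty$.

Mark the edge to the $k$th Poisson child if $\Gamma_k<k/6$. The expected number of marked children of a vertex is at most
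\[
\sum_{k\ge1}\frac{(k/6)^k}{k!}\le\sum_{k\ge1}(e/6)^k<1 .
\]
So all clusters of marked edges are finite, almost surely. The marked edges therefore contribute a direct sum of finite symmetric matrices to $A_N$, and such a sum is essentially self-adjoint.

The remaining edges contribute $F+F^*$, where $Fe_v$ is the weighted sum of the unmarked children of $v$. The vectors $Fe_v$ are orthogonal, and $\|Fe_v\|^2\le\sigma^2+\sum_kq(k/6)<\infty$. Thus $F$ is bounded. Adding a bounded symmetric operator preserves essential self-adjointness, which proves the first claim.

Let $A'$ be the direct sum of the self-adjoint operators of the subtrees at the children of $\emp$, and let $\psi=A_Ne_\emp$. Then $\bar A_N$ is $0\oplus A'$ plus the bounded operator $\psi e_\emp^*+e_\emp\psi^*$. Solving $(\bar A_N-z)f=e_\emp$ in block form gives $Q=-(z+\langle\psi,(A'-z)^{-1}\psi\rangle)^{-1}$. The subtrees are independent copies of $\TT_N$, so this is \eqref{treeRDE}.
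\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $z=i\eta$ with $\eta\ge\eta_0$. Note that $s_{\mu^{(N)}}(z)=\E Q$.

(a) Replacing $\frac1N\sum_jQ'_j$ by $\E Q$ in \eqref{treeRDE} makes an error of $L^2$ norm at most $1/(\eta\sqrt N)$. By \eqref{campbell}, $T$ is weakly continuous. So every limit point of the law of $Q$ as $N\to\infty$ is a fixed point of $T$. Hence this law converges to $\nu^\eta$, and Lemma \ref{stieltjes} applies.

(b) If $\sigma=0$, then \eqref{treeRDE} is the same equation as \eqref{RDE}. The same is true if $\Pi=0$, because $Q$ is then nonrandom. Now apply Lemma \ref{unique}.

(c) The idea is that the noise from the cords raises $\im\E Q$ by convexity, while the rest of the tree can offset only a fraction of order $\kappa$ of this gain.

Conjugation by $(-1)^{\text{depth}}$ changes $A_N$ into $-A_N$. So $Q=ih$ with $0<h\le1/\eta$. By the proof of (a), the solution of \eqref{RDE} also has the form $R=ig$ with $0<g\le1/\eta$. Suppose that $\mu^{(N)}=\mu_{\sigma,\Pi}$, so that $\E h=\E g$ for all $\eta\ge\eta_0$. With $\omega=\eta+\sigma^2\E g$, the two recursions become
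\[
1/g\ed\omega+Y,\qquad 1/h\ed\omega+V+Y',
\]
where
\[
Y=\sum_k\xi_kg_k,\qquad Y'=\sum_k\xi_kh_k,\qquad V=\frac{\sigma^2}N\sum_{j=1}^N(h'_j-\E h).
\]
The variable $V$ is centred and independent of $(Y',S)$. Both $\omega$ and $\omega+V$ lie in $[\eta,\eta+\sigma^2/\eta]$. Put $\rho=\eta^{-2}\E V^2$. If $h$ were constant, its recursion would force $S$ to be constant, contrary to $\Pi\ne0$. Since $\sigma>0$, it follows that $\rho>0$.

For $b\ge\omega$ define
\[
\Delta_1(b)=\E\frac b{b+V+Y'}-\E\frac b{b+Y'},\qquad
\Delta_2(b)=\E\frac b{b+Y'}-\E\frac b{b+Y}.
\]
Let $\Delta=\Delta_1+\Delta_2$ and $M=\sup_{b\ge\omega}|\Delta(b)|<\infty$. Our assumption says that $\Delta(\omega)=\omega(\E h-\E g)=0$.

Because $V$ is centred,
\[
\Delta_1(b)=\E\frac{bV^2}{(b+Y')^2(b+V+Y')}.
\]
Since $0\le Y'\le S/\eta$, this gives
\begin{equation}\label{D1}
0\le\Delta_1(b)\le\rho,\qquad\Delta_1(\omega)\ge\theta\rho,\qquad\text{where }\ \theta=\E\Big(1+\frac{\sigma^2+S}{\eta^2}\Big)^{-3}.
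\end{equation}

To bound $\Delta_2(b)$, condition on $(\xi_k)$ and replace the $g_k$ by independent $h_k$ one at a time. The resulting series telescopes by bounded convergence, as $S<\infty$. At step $k$, condition also on the other summands, and let $a\ge b$ be $b$ plus their sum. Use the identity
\[
\frac1{a+\xi_k/t}=\frac1a-\frac{\xi_k}{a^2}\cdot\frac1{t+\xi_k/a}
\]
with $t=1/g_k$ and with $t=1/h_k$. By the two recursions, step $k$ changes the expectation, in absolute value, by
\[
\frac{b\,\xi_k}{a^2}\cdot\frac{|\Delta(\omega+\xi_k/a)|}{\omega+\xi_k/a}\le\frac{M\xi_k}{a\omega+\xi_k}\le\frac{M\xi_k}{\eta^2+\xi_k}.
\]
Summing over $k$ and averaging over $(\xi_k)$ gives $|\Delta_2(b)|\le\kappa M$. Together with \eqref{D1}, this yields $M\le\rho+\kappa M$, and then
\[
0=\Delta(\omega)\ge\rho\Big(\theta-\frac\kappa{1-\kappa}\Big).
\]
As $\eta\to\infty$ we have $\theta\to1$ and $\kappa\to0$. The right side is therefore positive for large $\eta$, a contradiction.
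\end{proof}

\begin{remark}
For a numerical check, take $\sigma=1$ and $\Lambda=\delta_1$, and expand \eqref{RDE} and \eqref{treeRDE} in powers of $1/z$. The moments of orders $2,4,6,8$ are $2,9,53,359$ for the LSD and $2,9,53,360$ for the PWIST.
\end{remark}

\appendix
\section{Some additional tools}

\paragraph{Triangular arrays.}
The following criterion \cite[Cor.~15.16]{Kal} serves only to compare the forms of the hypotheses. Let $X_n$ be random vectors in $\R^d$, let $\Pi$ be a L\'evy measure, and choose $h>0$ with $\Pi\{|x|=h\}=0$. The sum of $n-1$ independent copies of $X_n$ converges to an infinitely divisible law with Gaussian covariance $\Sigma$ and L\'evy measure $\Pi$ if and only if:
\begin{itemize}
\item $n\P(X_n\in\cdot)\to\Pi$ vaguely on $(\R^d\cup\{\infty\})\setminus\{0\}$;
\item $n\E[X_nX_n^{\top}1_{\{|X_n|\le h\}}]\to \Sigma+\int_{|x|\le h}xx^{\top}\Pi(dx)$;
\item $n\E[X_n1_{\{|X_n|\le h\}}]$ converges, the limit determining the drift.
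\end{itemize}
Applied to $\pm|\cc_n(1,2)|$ and to $|\cc_n(1,2)|^2$, it shows that \eqref{LK} and \eqref{LK2} are equivalent.

If the entries above the diagonal are i.i.d.\ and the sum of the first row converges in law, the criterion gives \eqref{LK2} for suitable $(\sigma,\Pi)$. It also shows that the truncated means are $O(1/n)$, which gives \eqref{centre}. For symmetrically distributed entries those means vanish. Finally, every entry $X$ satisfies
\[
\big|\E X1_{\{|X|\le1\}}\big|\le\big(\E|X|^21_{\{|X|\le h\}}\big)^{1/2}+\P(|X|>h)\qquad(0<h<1).
\]
So the upper limit of the left side of \eqref{centre} is at most $\sigma^2+\int_{|x|\le h}x^2\Pi(dx)$. Letting $h\to0$ proves \eqref{centre} when $\sigma=0$.

\paragraph{Bounded differences.}
McDiarmid's inequality \cite{McD} concerns a real function $Z$ of $n$ independent random elements. If changing any one of them changes $Z$ by at most $c$, then $\P(|Z-\E Z|\ge t)\le2\exp(-2t^2/(nc^2))$.

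\paragraph{Stieltjes transforms.}
A finite measure on $\R$ is determined by its Stieltjes transform. By the identity theorem, it is determined by the values on any set with an accumulation point in $\C_+$.

\begin{lem}\label{stieltjes}
Let $\mu_n$ be probability measures with $s_{\mu_n}(i\eta)\to s(\eta)$ for all rational $\eta\ge\eta_0$. If $-i\eta s(\eta)\to1$ as $\eta\to\infty$, then $\mu_n$ converges weakly to a probability measure, which is determined by $s$.
\end{lem}

\begin{proof}
Every vague limit point $\mu$ satisfies $s_\mu(i\eta)=s(\eta)$ at these points, so there is only one. Its mass is $\lim_{\eta\to\infty}-i\eta s_\mu(i\eta)=1$, so the convergence is weak.
\end{proof}

\end{document}
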